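\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\boA}{\mathcal{A}}
\newcommand{\boE}{\mathcal{E}}
\newcommand{\boG}{\mathcal{G}}
\newcommand{\boI}{\mathcal{I}}
\newcommand{\boL}{\mathcal{L}}
\newcommand{\boN}{\mathcal{N}}
\newcommand{\boR}{\mathcal{R}}
\newcommand{\boV}{\mathcal{V}}
\newcommand{\gu}{\mathfrak{u}}
\newcommand{\om}{\widetilde{\omega}}
\newcommand{\av}[1]{\langle #1 \rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title{The critical length for minimizing travelling waves of the Gross-Pitaevskii equation on $\R \times \T$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimizers of the Ginzburg-Landau energy at fixed momentum $p$ on $\R \times \T_\ell$ are known to be planar dark solitons up to a critical length $\ell_p$. We prove that $\ell_p$ is equal to the threshold of linear transverse instability when $\pi/3 \leq p \leq 2\pi/3$, and that it is comparable to this threshold uniformly in $p$. The equality relies on a calibration in the space of loops. We also construct a genuinely two-dimensional travelling wave for every subsonic speed and every length above the threshold.
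\end{abstract}

\section{Introduction}

This paper deals with the travelling waves of the Gross-Pitaevskii equation $i \partial_t \Psi + \Delta \Psi + \Psi (1 - |\Psi|^2) = 0$ on $\R \times \T_\ell$, where $\T_\ell := \R/\ell\Z$. Their profiles solve
\begin{equation}
\label{eq:tw}
i c \, \partial_x \psi + \Delta \psi + \psi \big( 1 - |\psi|^2 \big) = 0.
\end{equation}
The normalized energy and the untwisted momentum are
\begin{gather*}
E(\psi) := \frac{1}{\ell} \int_\R \int_{\T_\ell} \Big( \frac{1}{2} |\nabla \psi|^2 + \frac{1}{4} (1 - |\psi|^2)^2 \Big),\\
[P](\psi) := \frac{1}{2} \lim_{R \to \infty} \bigg( \frac{1}{\ell} \int_{-R}^R \int_{\T_\ell} \langle i \partial_x \psi, \psi \rangle_\C + \arg \widehat{\psi}(R) - \arg \widehat{\psi}(-R) \bigg) \quad \text{modulo } \pi,
\end{gather*}
where $\widehat{\psi}$ is the mean of $\psi$ with respect to $y$.

For $|c| < \sqrt{2}$, set $v = c/\sqrt{2}$ and $a = (1 - v^2)^{1/2}$. Up to translation and phase shift, the only non-constant finite energy solution to~\eqref{eq:tw} that does not depend on $y$ is the planar dark soliton
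$$
\gu_c(x) = a \tanh \Big( \frac{a x}{\sqrt{2}} \Big) - i v, \quad \text{with} \quad E(\gu_c) = \frac{2 \sqrt{2}}{3} a^3, \quad [P](\gu_c) = \arccos v - a v.
$$
Given $0 < p < \pi$, let $c_p$ be the speed of the soliton with momentum $p$. This soliton achieves the minimal energy $\boI_\textup{1d}(p)$ at momentum $p$ on the line (see~\cite{BGS1, BGSS}).

On the cylinder, the problem
$$
\boI_\textup{2d}(p) := \inf \big\{ E(\psi) : [P](\psi) = p \text{ modulo } \pi \big\}
$$
was studied by de Laire, Gravejat and Smets~\cite{dLGS1, dLGS2}, and by Mari\c{s} and Mur~\cite{MM} for general nonlinearities. The main theorem of~\cite{dLGS2} states that $\boI_\textup{2d}(p)$ is always achieved, by a smooth solution to~\eqref{eq:tw} whose speed is the Lagrange multiplier. The function $\boI_\textup{2d}$ is even, $\pi$-periodic, concave on $[0, \pi]$, and $\boI_\textup{2d}(p) \leq \boI_\textup{1d}(p) < \sqrt{2} p$. By~\cite{dLGS1}, there is a length $\ell_p > 0$ such that all minimizers are planar when $\ell < \ell_p$, whereas $\boI_\textup{2d}(p) < \boI_\textup{1d}(p)$ when $\ell > \ell_p$. These works do not provide the value of $\ell_p$.

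The linear theory suggests a candidate. The second variation of $E - c[P]$ at $\gu_c$ on the line has a negative eigenvalue $-\lambda_c$, with an exponentially decaying eigenfunction $\chi_c$ (see~\cite{KT} and~\cite[Appendix A]{GP}, as well as~\cite{RT}). The soliton becomes transversally unstable at the length
$$
\ell_*(c) := \frac{2 \pi}{\sqrt{\lambda_c}}, \quad \text{where} \quad \lambda_c = \sqrt{1 - v^2 + v^4} - \frac{1 + v^2}{2}.
$$
Gravejat and Parmeshwar~\cite{GP} ask how $\ell_p$ and $\ell_*(c_p)$ are related. Our main result is

\begin{thm}
\label{thm:length}
$(i)$ There is a universal number $\kappa_0 > 0$ such that, for any $0 < p < \pi$,
$$
\max \Big\{ 2 \sqrt{2} \pi \Big( 1 - \frac{c_p^2}{2} \Big)^{-\frac{1}{4}}, \ \kappa_0 \, \ell_*(c_p) \Big\} \leq \ell_p \leq \ell_*(c_p).
$$
$(ii)$ Assume that $|c_p| \leq 3/8$, which is the case when $\pi/3 \leq p \leq 2\pi/3$. Then
$$
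\ell_p = \ell_*(c_p),
$$
and $\gu_{c_p}$ is the unique minimizer, up to translation and phase shift, for any $\ell \leq \ell_*(c_p)$.
\end{thm}

Two consequences concern all the momenta. First, $\ell_p$ is exactly of order $p^{-2/3}$ as $p \to 0$. Second, the minimizers are planar for every $p$ if and only if $\ell \leq 2\sqrt{2}\pi$. We expect that $\ell_p = \ell_*(c_p)$ for every $p$, but we do not prove it when $|c_p| > 3/8$. The number $3/8$ only comes from our estimates.

The closest earlier result is due to Aftalion and Nguyen~\cite{AN}. It concerns the speed $c = 0$ on a strip of width $\ell/2$, and identifies $\ell_*(0) = 2\sqrt{2}\pi$ as the threshold for minimization and mountain-pass problems set in classes of symmetric functions. Theorem~\ref{thm:length} requires no symmetry and covers moving solitons.

Minimization does not prescribe the speed, and existence on $\R \times \T_\ell$ for the full range of speeds is left open in~\cite{dLGS2}. Genuinely two-dimensional solutions are known for $c = 0$ (see~\cite{AS, AGS, AN}). For a given $c \neq 0$, they are obtained in~\cite{GP} by bifurcation, for $\ell$ slightly larger than a multiple of $\ell_*(c)$. Our second result removes this restriction.

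\begin{thm}
\label{thm:speed}
For any $|c| < \sqrt{2}$ and any $\ell > \ell_*(c)$, equation~\eqref{eq:tw} has a smooth finite energy solution on $\R \times \T_\ell$ with $\partial_y \psi \not\equiv 0$.
\end{thm}

We do not claim that these solutions are minimizers. In the plane, existence was proved for almost every subsonic speed by Bellazzini and Ruiz~\cite{BR}, and for every subsonic speed by Gui, Lai, Qin and Wei~\cite{GLQW}. We borrow from these two papers the idea of obtaining compactness from a bound on the Morse index.

Section~\ref{sec:sketch} states the intermediate results and derives both theorems from them. These results are proved in Sections~\ref{sec:length} and~\ref{sec:speed}.

{\it Notations:} We set $\langle z_1, z_2 \rangle_\C = \textup{Re}(z_1 \bar{z}_2)$. For functions on $\T := \R/2\pi\Z$, we write $\av{f}$ for the mean value, $(f_1 | f_2)$ for the mean value of $\langle f_1, f_2 \rangle_\C$, and $\|f\|^2 = (f|f)$. We freely use the fact that a smooth solution to~\eqref{eq:tw} on $\R^2$ satisfies
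\begin{equation}
\label{eq:sup}
|\psi|^2 \leq 1 + c^2/4
\end{equation}
(see~\cite{Fa}). By elliptic regularity, its derivatives are bounded uniformly in $|c| \leq \sqrt{2}$.

\section{Sketch of the proofs of Theorems~\ref{thm:length} and~\ref{thm:speed}}
\label{sec:sketch}

\subsection{The calibration argument}

By symmetry, we assume that $0 < p \leq \pi/2$. We set $v_p = c_p/\sqrt{2} \in [0, 1)$, $a_p = (1 - v_p^2)^{1/2}$ and $K = 8\pi^2/\ell^2$. The length $\ell_*(c_p)$ corresponds to $K_p := 2 \lambda_{c_p}$, which satisfies
\begin{equation}
\label{eq:Kp}
K_p^2 + 2 (1 + v_p^2) K_p = 3 a_p^4, \quad \text{and} \quad \frac{3}{5} a_p^4 \leq K_p \leq a_p^2.
\end{equation}

Let $U$ be a minimizer for $\boI_\textup{2d}(p)$, with speed $c$. Perturbing $U$ gives $\boI_\textup{2d}(p + s) \leq \boI_\textup{2d}(p) + c s + o(s)$ as $s \to 0$. By concavity,
\begin{equation}
\label{eq:speed}
|c| \leq \boI_\textup{1d}(p)/p < \sqrt{2}.
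\end{equation}
We view $\psi(z, \theta) := \overline{U}(\sqrt{2} z, \ell\theta/2\pi)$ as a path $z \mapsto \psi(z)$ of loops $u : \T \to \C$, and we set
$$
\boV(u) := \av{(1 - |u|^2)^2} + K \|u'\|^2.
$$
Dilations in $z$ preserve the momentum, so that
\begin{equation}
\label{eq:E}
\boE := \int_\R \big( \|\partial_z \psi\|^2 + \boV(\psi) \big) = 2\sqrt{2} \, \boI_\textup{2d}(p) \leq \frac{8}{3} a_p^3, \quad \text{and} \quad \int_\R \boV(\psi) = \frac{\boE}{2}.
\end{equation}

Our goal is to bound the energy density from below by a derivative. Fix $v \in [-1, 1]$, with $a = (1 - v^2)^{1/2}$, and two real numbers $\mu$ and $\gamma$. We decompose a loop as
$$
u = g + i (v + \omega), \quad g = G + \varphi, \quad \omega = h + \om, \quad \text{with } G = \av{g} \text{ and } h = \av{\omega}.
$$
We write $\eta = 1 - |u|^2$, $q = \av{\varphi^2}$ and $n = \av{\om^2}$, and we introduce
$$
W(u) := \Big\langle g \, (2 - 2 v \omega - \omega^2) - \frac{2}{3} g^3 \Big\rangle + 2 \mu \av{\varphi \, \om} + \gamma \, G \, n.
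$$
Denoting by $\nabla W$ its gradient for the product $(\cdot|\cdot)$, we define
$$
\boN(u) := - (\nabla W(u) | i u) - 2 v, \quad \text{and} \quad \boR(u) := \boV(u) - \Big\| \frac{1}{2} \nabla W(u) + i v u \Big\|^2.
$$
The inequality $\boR \geq 0$ would make $W$ a calibration, of the kind used for travelling waves on the line in~\cite{ABCDS}. It does not hold for all loops. However, we can rotate $\psi(z)$ by an angle that depends on $z$, and it is then enough to consider the loops with $\boN(u) = 0$.

\begin{prop}
\label{prop:calib}
Let $\mu$, $\gamma$, $\Lambda \geq 0$ and $\nu \geq 0$ be continuous functions of $v \in [-1, 1]$. Assume that, for any $v$, the loops $u = e^{i\tau} \psi(z)$, with $(\tau, z) \in \R^2$, satisfy
\begin{equation}
\label{eq:hyp}
\boN(u) = 0 \quad \Longrightarrow \quad \boR(u) + \Lambda \boV(u) \geq \nu \, \|u - \av{u}\|^4.
\end{equation}
Set $S(v) := 4 a - \frac{4}{3} a^3 - 4 v \arccos v$. Then there exists $v \in [-1, 1]$ such that
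\begin{equation}
\label{eq:calib}
S(v) + 4 v p \leq \Big( 1 + \frac{\Lambda(v)}{2} \Big) \boE - \nu(v) \int_\R \|\psi - \av{\psi}\|^4.
\end{equation}
\end{prop}

Replacing $(u, v, \mu)$ by $(\bar{u}, -v, -\mu)$ preserves $\boR$ and changes the sign of $\boN$. We always take $\mu$ odd and $\gamma$, $\Lambda$, $\nu$ even, so that we only have to check~\eqref{eq:hyp} for $v \geq 0$. This is the purpose of the next two lemmas.

\begin{lem}
\label{lem:base}
Let $0 \leq v \leq 1$, $\mu = \gamma = 0$ and $K \geq a^2$. If $\boN(u) = 0$, then $\boR(u) \geq 0$.
\end{lem}

\begin{lem}
\label{lem:sharp}
Let $K \geq 0.863$, $0 \leq v \leq 3/8$, $0 \leq \mu \leq \min \{ v/2, 0.133 \}$, $0 \leq \delta \leq 0.04$, and $\gamma = \delta + (3 - \delta) \mu^2/K$. Set
$$
\varepsilon := K - a^2 + 4 \mu v - \mu^2 - \frac{3 \mu^2 a^2}{K}, \quad \text{and} \quad \boL := \frac{1}{2} (2 v + \mu)^2 + \frac{2}{7} \Big( 6 \mu + \frac{v}{4} \Big)^2.
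$$
There is a universal number $\nu_0 > 0$ such that, if $|u|^2 \leq 7/6$ and $\boN(u) = 0$, then
$$
\boR(u) \geq \big( \varepsilon + 1.9 \, \delta a^2 \big) n - 3 \delta n \, |\av{\eta}| + \big( 0.7 - \boL - 5 \delta \big) n^2 + \nu_0 (n + q)^2.
$$
\end{lem}

For small momenta, we also need a rigidity result at small energy. Its proof is a Fourier multiplier argument in the spirit of~\cite{BGS2}.

\begin{lem}
\label{lem:small}
There is a universal number $\varepsilon_0 > 0$ such that, when $\ell \geq 1$ and $|c| \leq \sqrt{2}$, any solution $\psi$ to~\eqref{eq:tw} on $\R \times \T_\ell$ with $\ell^{3/2} E(\psi) \leq \varepsilon_0$ is independent of $y$.
\end{lem}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:length}]
{\bf Step 1.} {\it The upper bound.}
Let $\ell > \ell_*(c_p)$ and consider $\gu_{c_p} + s \chi_{c_p}(x) \cos(2\pi y/\ell)$. Its momentum is $p + O(s^2)$. We restore the value $p$ by adding an $O(s^2)$ multiple of a fixed function in $C_c^\infty(\R)$ on which the differential of $[P]$ does not vanish. Since $\gu_{c_p}$ is a critical point of $E - c_p [P]$, the resulting energy is
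$$
\boI_\textup{1d}(p) + \frac{s^2}{4} \Big( \frac{4\pi^2}{\ell^2} - \lambda_{c_p} \Big) \int_\R |\chi_{c_p}|^2 + o(s^2).
$$
This is less than $\boI_\textup{1d}(p)$ for small $s \neq 0$, so that $\ell_p \leq \ell_*(c_p)$.

\medskip
\noindent {\bf Step 2.} {\it Choice of $\Lambda$.}
We set
$$
\Delta := \max \{ v_p - |v|, 0 \}, \quad \text{and} \quad \Lambda := 3 \Delta^2/a_p^2.
$$
The function $\boG(v) := S(v) + 4 v p - \frac{8}{3} a_p^3$ satisfies $\boG(v_p) = \boG'(v_p) = 0$ and $\boG'' = 8 a$. Since $a > a_p$ on $(-v_p, v_p)$, we have $\boG(v) > 4 a_p \Delta^2$ for any $v \neq v_p$. On the other hand, $\Lambda \boE/2 \leq 4 a_p \Delta^2$ by~\eqref{eq:E}. Therefore,~\eqref{eq:calib} can only hold at $v = v_p$. Whenever~\eqref{eq:hyp} is satisfied for this $\Lambda$, we conclude that
\begin{equation}
\label{eq:concl}
\boI_\textup{2d}(p) = \boI_\textup{1d}(p), \quad \text{and} \quad \nu(v_p) \int_\R \|\psi - \av{\psi}\|^4 = 0.
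\end{equation}

\noindent {\bf Step 3.} {\it The lower bounds in $(i)$.}
Let $K \geq a_p$ and $\mu = \gamma = \nu = 0$. Since $v_p^2 \leq 3 (1 - a_p)$, we have
$$
K (1 + \Lambda) \geq a_p + \frac{3 \Delta^2}{a_p} \geq a_p^2 + 2 v_p \Delta \geq a^2.
$$
Hence~\eqref{eq:hyp} follows from Lemma~\ref{lem:base}, applied with $K(1 + \Lambda)$ in place of $K$. By~\eqref{eq:concl}, we obtain $\ell_p \geq 2\sqrt{2}\pi a_p^{-1/2}$.

In particular $\ell_p \geq 1$. Lemma~\ref{lem:small} and~\eqref{eq:speed} then give $\ell_p \geq (\varepsilon_0/\boI_\textup{1d}(p))^{2/3}$. This number is a universal multiple of $a_p^{-2}$, so that $\ell_p \geq \kappa_0 \ell_*(c_p)$ by~\eqref{eq:Kp}.

\medskip
\noindent {\bf Step 4.} {\it Proof of $(ii)$.}
When $c_p = 3/8$, we compute $1.046 < p < \pi/3$, $K_p > 0.863$ and $\boI_\textup{1d}(p)/p < 0.81$. By monotonicity,~\eqref{eq:sup} and~\eqref{eq:speed}, we have for any $c_p \leq 3/8$,
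$$
v_p^2 \leq 9/128, \quad a_p^2 > 0.929, \quad K_p > 0.863, \quad \text{and} \quad |\psi|^2 \leq 7/6.
$$
Since $\boR$ and $\boV$ increase with $K$, it is enough to check~\eqref{eq:hyp} for $K = K_p$.

For $0 \leq v \leq v_p$, we apply Lemma~\ref{lem:sharp} with
$$
\mu = \frac{2 v K}{K + 3 a^2} \leq \frac{v}{2} \leq 0.133, \quad \text{and} \quad \delta = \frac{4 v \Delta}{1.9 \, a^2} \leq 2.27 \, v \Delta \leq 0.04.
$$
In view of~\eqref{eq:Kp},
$$
\varepsilon = \frac{K^2 + 2 (1 + v^2) K - 3 a^4}{K + 3 a^2} = - (v_p^2 - v^2) \frac{2 K + 3 a^2 + 3 a_p^2}{K + 3 a^2} \geq - 4 v \Delta - 2 \Delta^2.
$$
As $\Lambda K \geq 2 \Delta^2$, we get $\varepsilon + 1.9 \delta a^2 + \Lambda K \geq 0$. We also have
$$
\boV(u) \geq \av{\eta}^2 + K n, \quad 3 \delta n |\av{\eta}| \leq \Lambda \av{\eta}^2 + 3.6 \, v^2 n^2, \quad \text{and} \quad \boL \leq 6.2 \, v^2.
$$
Since $9.8 \, v^2 + 5 \delta \leq 9.8 (v + \Delta)^2 = 9.8 \, v_p^2 < 0.7$, inequality~\eqref{eq:hyp} holds with $\nu = \nu_0$.

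For $v \geq v_p$, let $\mu_p$ be the previous value of $\mu$ at $v_p$. Let $\zeta : [0, 1] \to [0, 1]$ be continuous, with $\zeta = 1$ on $[0, 0.373]$ and $\zeta = 0$ on $[3/8, 1]$. We take $\delta = 0$, $\mu = \mu_p \zeta(v)$, $\gamma = 3\mu^2/K$ and $\nu = \nu_0 \zeta(v)$. For $\mu = \mu_p$, the number $\varepsilon$ vanishes at $v_p$ and increases with $v$. For $\mu = 0$ and $v \geq 0.373$, it is equal to $K - a^2 \geq 0$. Since $\varepsilon$ is concave in $\mu$, it is non-negative for our choice of $\mu$. Moreover, $\boL < 0.62$ when $v \leq 3/8$. Thus~\eqref{eq:hyp} follows from Lemma~\ref{lem:sharp} for $v \leq 3/8$, and from Lemma~\ref{lem:base} for $v \geq 3/8$.

As $\nu(v_p) > 0$, we infer from~\eqref{eq:concl} that any minimizer is planar when $\ell \leq \ell_*(c_p)$. Together with Step 1, this proves $(ii)$.
\end{proof}

\subsection{The mountain-pass argument}

We set $d = \ell/2$ and work on the strip $\Sigma = \R \times (0, d)$ with Neumann conditions. Solutions on $\Sigma$ extend to $\R \times \T_\ell$ by reflection. With $m = 1 + c^2/4$, the function $\Psi = e^{icx/2} \psi$ solves
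\begin{equation}
\label{eq:gl}
\Delta \Psi + (m - |\Psi|^2) \Psi = 0.
\end{equation}
The current $\mathbf{J} = \langle i \Psi, \nabla \Psi \rangle_\C$ is divergence free, so that the flux $J := \frac{1}{d} \int_0^d \mathbf{J}_1 \, dy$ is constant. The second variation is
$$
Q(f) = \int \Big( |\nabla f|^2 - (m - |\Psi|^2) |f|^2 + 2 \langle \Psi, f \rangle_\C^2 \Big).
$$
On $\Sigma$, we define the Morse index using functions $f \in H^1(\Sigma)$ with bounded support, and we call $\Psi$ stable when this index is zero. When $\Psi$ does not vanish, an integration by parts gives, for real functions $A$ and $B$,
\begin{equation}
\label{eq:Q}
Q \big( \Psi (A + i B) \big) = \int \Big( |\Psi|^2 \big( |\nabla A|^2 + |\nabla B|^2 \big) + 2 |\Psi|^4 A^2 + 4 A \, \mathbf{J} \cdot \nabla B \Big).
\end{equation}

We first solve~\eqref{eq:tw} on $\Sigma_N = \T_N \times (0, d)$, using the action
$$
\boA(\psi) := \int_{\Sigma_N} \Big( \frac{1}{2} |\nabla \psi|^2 + \frac{1}{4} (1 - |\psi|^2)^2 - \frac{c}{2} \langle i \partial_x \psi, \psi \rangle_\C \Big).
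$$
We call a critical point $\psi$ strictly stable when $\boA''(\psi)$ is non-negative with kernel $\R i \psi$.

\begin{lem}
\label{lem:mp}
There is a number $C_d$ such that, for $0 < |c| < \sqrt{2}$ and $N > 4\pi/|c|$, the action has a critical point $\psi \in H^1(\Sigma_N)$ with $0 < \boA(\psi) \leq C_d$, which has index at most one and is not strictly stable.
\end{lem}

The next two lemmas describe the limit $N \to \infty$.

\begin{lem}
\label{lem:stable}
A bounded stable solution to~\eqref{eq:gl} on $\Sigma$ has the form $r e^{i (k x + \alpha)}$, with $r^2 = m - k^2$ and $k^2 \leq m/3$.
\end{lem}

\begin{lem}
\label{lem:finite}
Let $|c| < \sqrt{2}$, and let $\psi$ be a solution to~\eqref{eq:tw} on $\Sigma$ with flux $c/2$. If $|\psi| \to 1$ and $\nabla \psi \to 0$ as $|x| \to \infty$, then $\psi$ has finite energy.
\end{lem}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:speed}]
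Choose non-zero subsonic speeds $c_n \to c$, and periods $N_n > 4\pi/|c_n|$ with $N_n \to \infty$. Let $\psi_n$ be given by Lemma~\ref{lem:mp}, and $\Psi_n = e^{i c_n x/2} \psi_n$. We can assume that the fluxes converge to a number $J$.

We call profile any limit in $C^\infty_\textup{loc}(\overline{\Sigma})$ of a subsequence of translates $\Psi_n(\cdot + x_n, \cdot)$. Any profile solves~\eqref{eq:gl}, with flux $J$ and index at most one. If there is an unstable profile, we extract and translate so that it corresponds to $x_n = 0$. In any case, the profiles for which $\textup{dist}(x_n, N_n \Z) \to \infty$ are stable. Otherwise, $\psi_n$ would have two negative directions with disjoint supports.

The map $k \mapsto k (m - k^2)$ is one-to-one on $\{ k^2 \leq m/3 \}$. By Lemma~\ref{lem:stable}, all the stable profiles therefore share the same $k$ and $r$. Testing~\eqref{eq:tw} against $\psi_n$, we obtain
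$$
\frac{\boA(\psi_n)}{N_n d} = \frac{1}{4 N_n d} \int_{\Sigma_{N_n}} \big( 1 - |\psi_n|^4 \big) \to \frac{1 - r^4}{4}.
$$
As the actions are bounded, we get $r = 1$ and $|k| = |J| = |c|/2$.

If all the profiles were stable, then $|\Psi_n| \to 1$ and $|\mathbf{J}_n| \to |c|/2$ uniformly. Since $c^2 < 2$, formula~\eqref{eq:Q} would show that $\psi_n$ is strictly stable for large $n$, which it is not. Hence there is a profile $\Psi$ of index one. Up to complex conjugation, its flux is $c/2$. The limits of its translates at infinity are stable with flux $c/2$, so that they are of the form $e^{i (c x/2 + \alpha)}$. By Lemma~\ref{lem:finite}, the solution $\psi = e^{-icx/2} \Psi$ has finite energy.

It is not constant, because the constants of modulus one are stable. If it were independent of $y$, it would be $\gu_c$ up to the invariances. Since $(\pi/d)^2 < \lambda_c$, suitable truncations of $\chi_c(x)$ and $\chi_c(x) \cos(\pi y/d)$ would then span a plane of negative directions. This contradicts the bound on the index.
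\end{proof}

\section{The analysis of the critical length}
\label{sec:length}

\subsection{Proof of Proposition~\ref{prop:calib}}

Set $j = (i \psi | \partial_z \psi)$ and
\begin{align*}
F_v(z, \tau) & := W \big( e^{i\tau} \psi(z) \big) + 2 v \tau + 2 v \int_0^z j,\\
e_v(z) & := \|\partial_z \psi\|^2 + (1 + \Lambda) \boV(\psi) - \nu \|\psi - \av{\psi}\|^4.
\end{align*}
With $u = e^{i\tau} \psi(z)$, we have $\partial_\tau F_v = - \boN(u)$ and
$$
\partial_z F_v = 2 \Big( \frac{1}{2} \nabla W(u) + i v u \, \Big| \, e^{i\tau} \partial_z \psi \Big) \leq \|\partial_z \psi\|^2 + \boV(u) - \boR(u).
$$
By~\eqref{eq:hyp}, $\partial_z F_v \leq e_v$ wherever $\partial_\tau F_v = 0$. Both derivatives are continuous in $(z, \tau, v)$ and periodic in $\tau$. Given $R > 0$, compactness provides a number $M$ such that
\begin{equation}
\label{eq:M}
\partial_z F_v - M (\partial_\tau F_v)^2 \leq e_v + R^{-2} \quad \text{for } |z| \leq R, \ \tau \in \R, \ |v| \leq 1.
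\end{equation}

The function $\psi$ has finite energy and bounded derivatives, and its momentum is $-p$ modulo $\pi$. We can therefore choose numbers $\alpha_\pm$, depending on $R$, such that, as $R \to \infty$,
$$
\sup_\T \big| \psi(\pm R) - e^{i \alpha_\pm} \big| \to 0, \quad \text{and} \quad \int_{-R}^R j - \alpha_+ + \alpha_- \to 2 p.
$$
Set $f_v(\beta) := W(e^{i\beta}) + 2 v \beta$, where $e^{i\beta}$ is viewed as a constant loop, and $\Theta := \arccos v$. Since $e^{i (\pi/2 \mp \Theta)} = \pm a + i v$, we have $f_v(\pi/2 - \Theta) - f_v(\pi/2 + \Theta) = S(v)$.

We now solve the differential equation
$$
\tau' = - M \partial_\tau F_v(z, \tau), \quad \tau(-R) = \frac{\pi}{2} + \Theta - \alpha_-,
$$
and we set $\beta(v) := \alpha_+ + \tau(R)$, which is a continuous function of $v$. Integrating~\eqref{eq:M} along the solution, we obtain, uniformly in $v$,
\begin{equation}
\label{eq:shoot}
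f_v \big( \beta(v) \big) - f_v \Big( \frac{\pi}{2} + \Theta \Big) + 4 v p \leq \int_\R e_v + o(1).
\end{equation}

We claim that $f_v(\beta(v)) \geq f_v(\pi/2 - \Theta)$ for some $v$. We compute $f_v'(\beta) = \omega^2 (3 v + \omega) - 2 a^2 \omega$, with $\omega = \sin \beta - v$. Thus $f_1$ is non-decreasing and $f_{-1}$ is non-increasing. If $\beta(1) \geq \pi/2$, we take $v = 1$. If $\beta(-1) \leq -\pi/2$, we take $v = -1$. Otherwise, $\beta(v) - \pi/2 + \Theta$ changes sign on $[-1, 1]$, and we take $v$ to be one of its zeros.

For this $v$, inequality~\eqref{eq:shoot} gives $S(v) + 4 v p \leq \int_\R e_v + o(1)$. We let $R \to \infty$ along a sequence for which $v$ converges, and we conclude with~\eqref{eq:E}. \qed

\subsection{Some identities and inequalities for loops}

Set $m_k := \av{\om^k}$ and $V := \mu \varphi + \gamma G \om$. Differentiating $W$, we find
$$
\frac{1}{2} \nabla W(u) + i v u = \Big( \eta + \frac{\omega^2}{2} + \mu \om + \frac{\gamma n}{2} \Big) + i \big( V - g \omega \big).
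$$
Since $\eta = a^2 - g^2 - 2 v \omega - \omega^2$, this leads to
\begin{equation}
\label{eq:N}
\boN = \av{2 a^2 \omega - 3 v \omega^2 - \omega^3} + 2 \mu n + \gamma (v + h) n - 2 \av{\varphi V},
\end{equation}
and
\begin{equation}
\label{eq:R}
\begin{split}
\boR = {} & K \|u'\|^2 + \Big\langle - a^2 \omega^2 + 2 v \omega^3 + \frac{3}{4} \omega^4 \Big\rangle\\
& + (4 \mu v - \mu^2 - \gamma a^2) n - \mu^2 q + 2 \mu (3 - \gamma) G \av{\varphi \om} + \gamma (3 - \gamma) G^2 n\\
& + 4 \mu \av{\varphi^2 \om} + 2 \gamma G \av{\varphi \om^2} + \mu m_3 + 2 \mu h n + 2 h \av{\varphi V}\\
& + \gamma n \Big( q + 2 v h + \frac{h^2 + n}{2} \Big) - \frac{\gamma^2 n^2}{4}.
\end{split}
\end{equation}

For real functions $f$, $f_*$ and $k$ with zero mean, we define in terms of Fourier coefficients
$$
D(k) := \|k'\|^2 - \|k\|^2 = 2 \sum_{l \geq 2} (l^2 - 1) |\widehat{k}_l|^2, \qquad T(f, f_*; k) := 2 \, \textup{Re} \sum_{i, j \geq 1} \widehat{f}_i \, \widehat{f_*}_j \, \overline{\widehat{k}_{i + j}}.
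$$
Then $\av{f f_* k} = T(f, f_*; k) + T(f, k; f_*) + T(f_*, k; f)$. An integer $l \geq 2$ can be written as $i + j$ in $l - 1 \leq (l^2 - 1)/3$ ways, so that the Cauchy-Schwarz inequality yields
\begin{equation}
\label{eq:T}
|T(f, f_*; k)| \leq \|f\| \, \|f_*\| \, \big( D(k)/6 \big)^\frac{1}{2}.
\end{equation}
Let $t := - m_3/n$, with $t = 0$ if $n = 0$. From~\eqref{eq:T}, and from $m_3 = \av{(\om^2 - n) \om}$, we deduce
\begin{equation}
\label{eq:moments}
D(\om) \geq \frac{2}{3} t^2, \quad \text{and} \quad m_4 \geq n^2 + n t^2.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:base}}

We can assume that $\omega \not\equiv 0$. Set $\sigma_k = \av{\omega^k}$. By~\eqref{eq:N} and~\eqref{eq:R},
$$
\boN = 2 a^2 h - 3 v \sigma_2 - \sigma_3 = 0, \quad \text{and} \quad \boR \geq a^2 D(\om) - a^2 h^2 + 2 v \sigma_3 + \frac{3}{4} \sigma_4.
$$

\noindent {\bf Case 1.} $h \leq 0$.
The number $\varrho = (\sigma_4/\sigma_2)^{1/2}$ satisfies $|h| \leq \varrho$ and $|\sigma_3| \leq \varrho \sigma_2$. The constraint gives $3 v \sigma_2 \leq \varrho \sigma_2 - 2 a^2 |h|$, so that
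$$
2 v |\sigma_3| \leq 2 v \varrho \sigma_2 \leq \frac{2}{3} \sigma_4 - \frac{4}{3} a^2 h^2.
$$
Hence $\boR \geq 0$.

\medskip
\noindent {\bf Case 2.} $h > 0$.
We have $\boN = 2 a^2 h - 3 v h^2 - h^3 - n (3 v + 3 h - t)$ and, by~\eqref{eq:moments},
$$
\boR \geq R_0 := \frac{2}{3} a^2 t^2 - a^2 h^2 + 2 v h^3 + \frac{3}{4} h^4 + n \Big( 6 v h - 2 v t + \frac{9}{2} h^2 - 3 h t + \frac{3}{4} t^2 \Big).
$$
When $t \leq 2 h$, we write
$$
R_0 + \frac{h}{2} \boN = \frac{2}{3} a^2 t^2 + \frac{v h^3}{2} + \frac{h^4}{4} + n v \Big( \frac{9}{2} h - 2 t \Big) + n \Big( 3 h^2 - \frac{5}{2} h t + \frac{3}{4} t^2 \Big).
$$
When $t \geq 2 h$, we write
$$
R_0 + \frac{5 h - 4 t}{6} \boN = \frac{2}{3} a^2 (t - h)^2 + v h^2 \Big( 2 t - \frac{h}{2} \Big) + \frac{h^3 (8 t - h)}{12} + n \Big( \frac{7}{2} v h + 2 h^2 - \frac{h t}{6} + \frac{t^2}{12} \Big).
$$
In both situations, every term on the right is non-negative. \qed

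\subsection{Proof of Lemma~\ref{lem:sharp}}

{\bf Step 1.} {\it Completing the square.}
We set
$$
\kappa := \frac{\mu (3 - \gamma)}{K - \mu^2}, \quad \xi := \varphi + \kappa G \om, \quad X := \|\xi\|, \quad \text{and} \quad \Gamma := (3 - \gamma) \delta.
$$
The definition of $\gamma$ means that $\gamma = \mu \kappa + \delta$, so that $V = \mu \xi + \delta G \om$. The assumptions imply
$$
K - \mu^2 \geq 0.845, \quad \frac{\mu^2}{K} \leq 0.0205, \quad \kappa \leq 0.473, \quad \frac{3 \mu^2}{K} + 0.979 \, \delta \leq \gamma \leq 0.102, \quad \Gamma \leq 3 \delta,
$$
as well as $2 - \gamma + \mu^2/K \geq 1.9$.

In~\eqref{eq:R}, we write $\|u'\|^2 = q + n + D(\varphi) + D(\om)$ and complete the square in $\varphi$. This leaves a term $\Gamma G^2 n$, in which we substitute $G^2 = a^2 - \av{\eta} - q - n - 2 v h - h^2$. We obtain
\begin{equation}
\label{eq:split}
\begin{split}
\boR = {} & (K - \mu^2) X^2 + \Big( \varepsilon + \Big( 2 - \gamma + \frac{\mu^2}{K} \Big) \delta a^2 \Big) n - \Gamma n \av{\eta}\\
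& + \Big( \frac{\gamma}{2} - \frac{\gamma^2}{4} - \Gamma \Big) n^2 + R_1 + R_2,
\end{split}
\end{equation}
where
\begin{align*}
R_1 := {} & K \big( D(\varphi) + D(\om) \big) + 4 \mu \av{\varphi^2 \om} + 2 \gamma G \av{\varphi \om^2} + (2 v + \mu) m_3 + (\gamma - \Gamma) n q,\\
R_2 := {} & - a^2 h^2 + 2 v h^3 + \frac{3}{4} h^4 + \big( 6 v + 2 \mu + 2 v (\gamma - \Gamma) \big) h n + \Big( \frac{9 + \gamma}{2} - \Gamma \Big) h^2 n\\
& + 3 h m_3 + \frac{3}{4} m_4 + 2 h \av{\varphi V}.
\end{align*}

\noindent {\bf Step 2.} {\it Estimate of $R_1$.}
We set $Y := X^2 + \delta n^2$. We know that
$$
\sqrt{q} \leq X + \kappa |G| \sqrt{n}, \quad \|V\| \leq \mu X + \delta |G| \sqrt{n}, \quad \text{and} \quad G^2 + q + n \leq 7/6.
$$
It follows that $\sqrt{q} \|V\| \leq 0.168 X + 0.552 \delta n$ and $\sqrt{n} \|V\| \leq 0.144 X + 1.081 \delta n$. Using the Cauchy-Schwarz inequality and $\delta \leq 0.04$, we get
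\begin{equation}
\label{eq:aux}
q \|V\|^2 \leq \frac{Y}{24}, \quad n \|V\|^2 \leq 0.07 \, Y, \quad \text{and} \quad n q \leq (n + G^2)(X^2 + \kappa^2 n^2).
\end{equation}
Let $b := 2 v + \mu$ if $m_3 \leq 0$, and $b := 0$ otherwise. The cubic terms in $R_1$ are at least
$$
4 T(\varphi, V; \om) + 3 b \, T(\om, \om; \om) + T(6 \mu \varphi + 2 V, \om; \varphi).
$$
By~\eqref{eq:T}, their sum with $K (D(\varphi) + D(\om))$ is at least
$$
- \frac{\big( 3 b n + 4 \sqrt{q} \|V\| \big)^2 + n \big( 6 \mu \sqrt{q} + 2 \|V\| \big)^2}{24 K} \geq - \frac{10 b^2 n^2 + 160 q \|V\|^2 + 72 \mu^2 n q + 8 n \|V\|^2}{24 K}.
$$
By~\eqref{eq:aux}, we also have $(\gamma - \Gamma - 3\mu^2/K) n q \geq - 2.03 \, \delta n q \geq - 0.095 X^2 - 0.54 \, \delta n^2$. Therefore,
\begin{equation}
\label{eq:R1}
R_1 \geq - \frac{b^2}{2} n^2 - 0.35 \, Y - 0.095 \, X^2 - 0.54 \, \delta n^2.
\end{equation}

\noindent {\bf Step 3.} {\it Estimate of $R_2$.}
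We claim that
\begin{equation}
\label{eq:R2}
R_2 \geq \Big( \frac{3}{4} - \boL + \frac{b^2}{2} \Big) n^2 - \frac{Y}{3}.
\end{equation}
To prove it, we add to $R_2$ a multiple of $\boN = 0$. When $h \geq 0$, we compute
$$
R_2 + h \boN = h^2 \Big( 1 - \Big( v + \frac{h}{2} \Big)^2 \Big) + \big( 3 v + 4 \mu + v (3 \gamma - 2 \Gamma) \big) h n + \Big( \frac{3 + 3 \gamma}{2} - \Gamma \Big) h^2 n + 2 h m_3 + \frac{3}{4} m_4.
$$
The first two terms are non-negative, because $(v + h)^2 \leq 7/6$ and $\Gamma \leq 0.12$. The third one is at least $\frac{4}{3} h^2 n$, while $2 h m_3 + \frac{3}{4} m_4 \geq \frac{3}{4} n^2 - \frac{4}{3} h^2 n$ by~\eqref{eq:moments}. Hence $R_2 \geq \frac{3}{4} n^2$, which gives~\eqref{eq:R2}.

When $h < 0$, we compute
\begin{align*}
R_2 + 2 h \boN = {} & h^2 \Big( 3 a^2 - 4 v h - \frac{5}{4} h^2 \Big) + \big( 6 \mu + v (4 \gamma - 2 \Gamma) \big) h n - \Big( \frac{3 - 5 \gamma}{2} + \Gamma \Big) h^2 n\\
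& + h m_3 + \frac{3}{4} m_4 - 2 h \av{\varphi V}.
\end{align*}
Here $4 \gamma - 2 \Gamma \leq 1/4$ and $(3 - 5\gamma)/2 + \Gamma \leq 1.53$. By~\eqref{eq:aux}, $2 |h \av{\varphi V}| \leq h^2/8 + Y/3$. By~\eqref{eq:moments}, $h m_3 + \frac{3}{4} m_4$ is at least $\frac{3}{4} n^2$ when $m_3 \leq 0$, and at least $\frac{3}{4} n^2 - \frac{1}{3} h^2 n$ otherwise. Accordingly, we set $\sigma = 1.53$ or $\sigma = 1.87$. Using $n \leq 7/6 - (v + h)^2$ and $h < 0$, we find
$$
3 a^2 - 4 v h - \frac{5}{4} h^2 - \frac{1}{8} - \sigma n \geq A := \frac{23}{8} - \frac{7 \sigma}{6} - (3 - \sigma) v^2.
$$
With $b' := 6 \mu + v/4$, we are led to
$$
R_2 \geq \frac{3}{4} n^2 + A h^2 - b' |h| n - \frac{Y}{3} \geq \Big( \frac{3}{4} - \frac{b'^2}{4 A} \Big) n^2 - \frac{Y}{3}.
$$
If $m_3 \leq 0$, then $A \geq 7/8$, so that $b'^2/(4 A) \leq \boL - b^2/2$. If $m_3 > 0$, then $b = 0$ and $A \geq 1/2$. In this case $b'^2/(4 A) \leq \boL$, because $b' \leq 1.3 (2 v + \mu)$. This proves~\eqref{eq:R2}.

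\medskip
\noindent {\bf Step 4.} {\it Conclusion.}
We insert~\eqref{eq:R1} and~\eqref{eq:R2} into~\eqref{eq:split}. Since $0.845 - 0.095 - 0.35 - 1/3 > 1/20$ and $3 + 0.54 + 0.35 + 1/3 < 5$, we obtain
$$
\boR \geq (\varepsilon + 1.9 \delta a^2) n - 3 \delta n |\av{\eta}| + (0.7 - \boL - 5 \delta) n^2 + \frac{X^2 + n^2}{20}.
$$
Finally, $n + q \leq 2 (X^2 + n)$ and $X \leq 2$, so that $(n + q)^2 \leq 32 (X^2 + n^2)$. \qed

\subsection{Proof of Lemma~\ref{lem:small}}

We write $E = E(\psi)$. Norms refer to the measure $dx \, dy/\ell$, the Fourier variable $\xi$ ranges over $\R \times \frac{2\pi}{\ell} \Z$, and implicit constants are universal.

Since $\ell E \leq \varepsilon_0$ and the derivatives of $\psi$ are bounded, $1 - |\psi|^2$ and $\nabla \psi$ are uniformly small. We can write locally $\psi = e^{w + i \Phi}$, and the function $Z := (w, \nabla w, \nabla \Phi)$ is globally defined. Elliptic estimates for $\nabla \psi$ give $\|Z\|_{H^2} \lesssim E^{1/2}$. In particular, $\sigma := \|\widehat{Z}\|_{L^1} \lesssim (\ell E)^{1/2}$ is small. Equation~\eqref{eq:tw} reads
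\begin{align*}
- \Delta w + 2 w + c \, \partial_x \Phi & = |\nabla w|^2 - |\nabla \Phi|^2 - (e^{2 w} - 1 - 2 w),\\
- \Delta \Phi - c \, \partial_x w & = \textup{div} \Big( (e^{2 w} - 1) \nabla \Phi + \frac{c}{2} (e^{2 w} - 1 - 2 w) e_1 \Big).
\end{align*}
Hence $\widehat{Z} = M \, \widehat{H(Z)}$, where the entire function $H$ vanishes to second order at $0$. As $c^2 \leq 2$, the multiplier satisfies
$$
|M(\xi)| \lesssim 1 + \frac{1 + |\xi|}{|\xi|^2 + 2 \xi_2^2/|\xi|^2}.
$$
It is bounded for $|\xi| \geq 1$, and $|M| \lesssim \min \{ \xi_1^{-2}, |\xi_2|^{-1} \}$ for $|\xi| \leq 1$. On the unit disc minus the segment $\{ \xi_2 = 0, |\xi_1| \leq \ell^{-1/2} \}$, its $L^2$-norm is therefore $O(\ell^{3/4})$. Moreover, $\|H(Z)\|_{L^2} \lesssim \sigma E^{1/2}$ and $\|\widehat{H(Z)}\|_{L^1} \lesssim \sigma^2$. Integrating $|\widehat{Z}|$ over the segment, over the rest of the disc, and outside the disc, we get
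$$
\sigma \lesssim \ell^{-\frac{1}{4}} E^\frac{1}{2} + \ell^\frac{3}{4} E^\frac{1}{2} \sigma + \sigma^2.
$$
For $\varepsilon_0$ small, this yields $\ell \sigma \lesssim \varepsilon_0^{1/2}$. Finally, $|M| \lesssim \ell$ when $\xi_2 \neq 0$, so that
$$
\|\partial_y Z\|_{L^2} \lesssim \ell \sigma \|\partial_y Z\|_{L^2}.
$$
Thus $\partial_y Z = 0$. The function $\partial_y \Phi$ is then constant and square integrable, and $\partial_y \psi = 0$. \qed

\section{The construction at fixed speed}
\label{sec:speed}

\subsection{Proof of Lemma~\ref{lem:mp}}

The action is smooth and coercive on $H^1(\Sigma_N)$, and its gradient is a compact perturbation of the identity. Hence it satisfies the Palais-Smale condition, and its Hessian is Fredholm. By~\eqref{eq:Q}, the constants of modulus one are strictly stable, with zero action.

For $1 \leq L \leq 4\pi/|c|$, let $\psi^L$ be equal to $e^{\mp 2 i \pi x/L}$ on $[0, L]$, where $\pm$ is the sign of $c$, and to $1$ elsewhere. Then $\boA(\psi^L) = d (2\pi^2/L - \pi |c|)$, which is negative for $L = 4\pi/|c|$. Consider the segment from $1$ to $\psi^1$, followed by the path $L \mapsto \psi^L$. Along this path, the action is bounded by a number $C_d$ that depends neither on $c$ nor on $N$. The mountain-pass level $\beta$ between its end points therefore lies in $(0, C_d]$.

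We use the following form of the mountain-pass theorem (see~\cite{LS, Gh}). If a $C^2$ functional on a Hilbert space has the mountain-pass geometry, satisfies the Palais-Smale condition near the mountain-pass level, and has a Fredholm Hessian at the critical points of this level, then one of these points has index at most one.

Assume that all the critical points of index at most one at level $\beta$ are strictly stable. They form a compact set, which is then a finite union of circles $\{ e^{i\alpha} \psi \}$. Let $\varrho$ be the distance to this set. For small $r > 0$, there is no other critical point in $\{ \varrho \leq 2 r \}$, the action is at least $\beta$ there, and it is at least $\beta + 2 s$ on $\{ r \leq \varrho \leq 2 r \}$ for some $s > 0$.

Subtract from $\boA$ a smooth function of $\varrho$ with values in $[0, s]$, equal to $s$ for $\varrho \leq r$ and to $0$ for $\varrho \geq 2 r$. A path on which the new functional is less than $\beta + s$ cannot enter $\{ \varrho \leq 2 r \}$, so that the mountain-pass level is still $\beta$. However, the new functional has no critical point of index at most one at this level. This is a contradiction. \qed

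\subsection{Proof of Lemma~\ref{lem:stable}}

We use derivatives of $\Psi$ as test functions, as is classical in convex domains (see~\cite{JM}). The one-dimensional part of the statement can also be found in~\cite[Proposition 2.2]{GLQW}.

Let $w$ be a bounded smooth solution to the linearized equation, and let $\Omega$ be either $\Sigma$ or a half-strip $\Sigma \cap \{ x > x_0 \}$. Assume that $w$ vanishes on the horizontal boundary in the first case. In the second case, assume that it vanishes on $\{ x = x_0 \}$ and satisfies the Neumann conditions. We claim that $w \equiv 0$.

Indeed, for a cut-off function $\zeta_R(x) = \zeta(x/R)$, we have
$$
Q(\zeta_R w \mathbf{1}_\Omega) = \int_\Omega |\zeta_R'|^2 |w|^2 \to 0, \quad \text{as } R \to \infty.
$$
Since $Q \geq 0$, the Cauchy-Schwarz inequality shows that $w \mathbf{1}_\Omega$ is $Q$-orthogonal to all the test functions. By the Green formula, the normal derivative of $w$ vanishes on $\partial \Omega$. The claim follows from unique continuation.

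Taking $w = \partial_y \Psi$, we see that $\Psi$ only depends on $x$. If $\Psi(x_0) = 0$, the choice $w = i \Psi$ gives $\Psi \equiv 0$, which is unstable. Hence $\rho = |\Psi|^2$ is positive.

The function $\rho$ solves $\rho'' = 3 \rho^2 - 4 m \rho + C$ for some constant $C$. A cubic potential takes distinct values at distinct critical points, so that this equation has no bounded strictly monotone solution. Thus $\rho'(x_0) = 0$ for some $x_0$, that is $\Psi'(x_0) = i k \Psi(x_0)$ with $k \in \R$. The choice $w = \Psi' - i k \Psi$ now gives $\Psi = r e^{i (k x + \alpha)}$, with $r^2 = m - k^2$.

When $k \neq 0$, we finally use~\eqref{eq:Q} with $B = \zeta_R$ and $A = - B'/(2 k)$. For large $R$, we obtain $2 k^2 \leq r^2$, that is $k^2 \leq m/3$. \qed

\subsection{Proof of Lemma~\ref{lem:finite}}

For $x \geq R$ with $R$ large, we write $\psi = \varrho e^{i \Phi}$ and $\eta = 1 - \varrho^2$. The field
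$$
\varrho^2 \nabla \Phi - \frac{c}{2} \eta \, e_1 = \mathbf{J} - \frac{c}{2} e_1
$$
is divergence free, tangent to $\partial \Sigma$, and has zero flux. We integrate it against $\nabla \Phi$ on $(R, R') \times (0, d)$. Since the flux is zero, the boundary terms only involve the oscillation of $\Phi$ in $y$, which is bounded. Hence, uniformly in $R'$,
$$
\int \Big( \varrho^2 |\nabla \Phi|^2 - \frac{c}{2} \eta \, \partial_x \Phi \Big) = O(1).
$$
We next multiply the equation $\Delta \varrho - \varrho |\nabla \Phi|^2 - c \varrho \, \partial_x \Phi + \eta \varrho = 0$ by $\eta/\varrho$, integrate, and add twice the previous identity. This gives
$$
\int \Big( (1 + \varrho^{-2}) |\nabla \varrho|^2 + (2 - 3 \eta) |\nabla \Phi|^2 - 2 c \, \eta \, \partial_x \Phi + \eta^2 \Big) = O(1).
$$
Since $c^2 < 2$ and $\eta$ is small, the integrand controls the energy density. We let $R' \to \infty$, and we argue in the same way for $x \leq -R$. \qed

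\end{document}
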